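\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kq}{\mathbf{kq}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\kgl}{\mathbf{kgl}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
\newcommand{\HZ}{\mathbf{H}\underline{\mathbb{Z}}}
\newcommand{\HF}{\mathbf{H}\underline{\mathbb{F}_2}}
\newcommand{\kokq}{\mathbf{ko}_{\mathbf{kq}}}
\newcommand{\koC}{\mathbf{ko}_{C_2}}
\newcommand{\KOC}{\mathbf{KO}_{C_2}}
\DeclareMathOperator{\ReB}{Re}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\holim}{holim}
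\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[$C_2$-equivariant connective real $K$-theory]
{$C_2$-equivariant connective real $K$-theory without differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kong's theorem that the $C_2$-effective spectral
sequence for the Betti realization of $\kq$ converges strongly to the
$\eta$-completion. No differential is computed: four times any class is a
permanent cycle. We also show that $\kq$ realizes, before any completion, to
the connective cover of the realization of $\KQ$. Finally, we find the integral
RO$(C_2)$-graded homotopy ring of $\koC$ without a spectral sequence. This
recovers the $2$-complete computations of Guillou, Hill, Isaksen and Ravenel
and of Kong.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Connective real $K$-theory is a standard test case for methods of computing
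RO$(C_2)$-graded homotopy groups. Guillou, Hill, Isaksen and Ravenel
\cite{GHIR} found the $2$-complete homotopy ring of $\koC$ with the equivariant
Adams spectral sequence. Kong \cite{Kong} found it again with the
$C_2$-effective spectral sequence, which she obtained by applying Betti
realization to the motivic slice tower. In this paper, we give short proofs of
her convergence theorem and of the computation.

Let $\kokq$ be the realization of very effective Hermitian $K$-theory $\kq$.
Kong's theorem describes the $E_1$-page for $\kokq$ and says that the spectral
sequence converges strongly to the homotopy of the $\eta$-completion. It is
Theorem \ref{thm:main} below. Her identification of the target uses Heard's
comparison of motivic and equivariant slices \cite{Heard} and the convergence
of the slice tower of Real $K$-theory. She deduces strong convergence from the
collapse at $E_2$. That step needs the coefficient rings of $\HZ$ and $\HF$,
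the motivic $d_1$ differentials, and an inspection of the whole $E_2$-page.

We use one cofiber sequence instead, namely the effective cover of the motivic
Wood sequence. The connectivity of its third term identifies the target.
Together with a transfer, the same connectivity shows that four times any class
on the $E_1$-page is a permanent cycle. The $E_1$-page is finitely generated in
each degree, so Boardman's criterion applies. The proof occupies Subsections
\ref{sub:completion} and \ref{sub:strong}.

A similar estimate shows that $\kokq$ is the connective cover of the
realization of $\KQ$ (Theorem \ref{thm:cover}). Kong proves this after
$\eta$-completion and leaves the integral statement open.

Our computation of the homotopy ring of $\koC$ (Theorem \ref{thm:ring}) is
integral and has no motivic input. In \cite{GHIR} and \cite{Kong},
$\tau^4$-periodicity emerges after the hidden extensions have been resolved. We
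reverse the order. The cofiber of $\tau^4$ is both connective and coconnective,
so its homotopy can be written down at once. One exact sequence then gives the
connective ring in terms of the periodic one, with no additive extension
problems.

Several of these ideas have earlier sources. Reduction modulo $\eta$ is how the
motivic slice completion is identified in \cite{RSO} and
\cite[Theorem 4.1]{ARO}, and it is also Kong's strategy. The groups of the
periodic theory are classical. Balderrama \cite[Section 2.2]{Bal} obtained the
$2$-complete periodic ring by descent from complex $K$-theory, and we follow
him, \cite{GHIR} and \cite{Kong} in using the sequence \eqref{eq:rho} to find
products. Behrens and Shah \cite{BS} recover connective Real $K$-theory from
its localizations at $\rho$ and $\tau^4$, and Section \ref{sec:ko} is in the
same spirit. The $2$-complete content of Lemma \ref{lem:t} can be read from
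\cite{GHIR}; as we recall, that paper also discusses geometric fixed points and
the Tate diagram in this connection. Our contribution there is the direct
proof. Bannwart \cite{Ban} has determined the geometric fixed points of $\kokq$
by other means.

We do not reprove Kong's formulas for the differentials or the collapse at
$E_2$, since we have no need of them. The identification of the realization of
$\KQ$ with $\KOC$ is quoted in Remark \ref{rmk:dictionary} to relate the three
theorems. None of their proofs uses it.

\subsection{Organization}
Section \ref{sec:eff} proves the convergence theorem and the statement about
connective covers. Section \ref{sec:KO} computes the homotopy ring of $\KOC$,
and Section \ref{sec:ko} that of $\koC$. Section \ref{sec:chart} displays the
groups.

\subsection{Notation and conventions}
Our gradings are those of \cite{Kong}.
\begin{itemize}
\item $S^{s,w}=S^{(s-w)+w\sigma}$, where $\sigma$ is the sign representation.
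We call $s$ the stem, $w$ the weight and $c=s-w$ the coweight.
\item $UY$ and $\Phi Y$ are the underlying spectrum and the geometric fixed
points of a $C_2$-spectrum $Y$.
\item $Y\geq n$ (resp.\ $Y\leq n$) means that the homotopy Mackey functors of
$Y$ vanish in integer degrees below (resp.\ above) $n$.
\item $\rho\in\pi_{-1,-1}$ is the Euler class, $\eta\in\pi_{1,1}$ is the Hopf
map, and $\omega=2+\rho\eta$. These are realizations of $\R$-motivic classes
with the same names, which satisfy $\omega\rho=\omega\eta=0$ \cite{Morel}.
Equivariantly, $\omega=\tr(1)$.
\end{itemize}

We use three standard facts. First, the cells of $S^{s,w}$ have dimensions
between $s$ and $c$. Therefore
\begin{equation}\label{eq:cells}
\begin{aligned}
Y\geq n\ &\Longrightarrow\ \Sigma^{s,w}Y\geq n+\min(s,c),\\
Y\leq n\ &\Longrightarrow\ \Sigma^{s,w}Y\leq n+\max(s,c).
\end{aligned}
\end{equation}
In particular, if $Y\leq n$, then $\pi_{s,w}Y=0$ when $s>n$ and $c>n$.

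Second, the cofiber sequence $C_{2+}\to S^0\to S^\sigma$ gives an exact sequence
\begin{equation}\label{eq:rho}
\pi_sUY\xrightarrow{\tr}\pi_{s,w}Y\xrightarrow{\rho}\pi_{s-1,w-1}Y
\xrightarrow{\res}\pi_{s-1}UY\xrightarrow{\tr}\pi_{s-1,w}Y,
\end{equation}
and $\pi_{s,w}Y[\rho^{-1}]=\pi_c\Phi Y$.

Third, suppose that $\eta$ is invertible on $Y$. Then $UY=0$, because the
classical Hopf map is nilpotent. So $\rho$ is invertible on $Y$ by
\eqref{eq:rho}. Since $\omega\eta=0$, we have $2=-\rho\eta$ on $Y$, and $2$ is
invertible as well.

\section{The $C_2$-effective tower of $\kokq$}\label{sec:eff}

\subsection{The motivic input}
A motivic spectrum over $\R$ is $q$-effective if it lies in the localizing
subcategory generated by the spectra $\Sigma^{q,q}\Sigma^\infty V_+$, with $V$
smooth. Let $f_qE\to E$ be the $q$-effective cover and let
$s_qE=f_qE/f_{q+1}E$ \cite{Voe}. A map from a $q$-effective spectrum to $E$
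lifts to $f_qE$, uniquely up to contractible choice, and every map from a
$q$-effective spectrum to $E/f_qE$ is null. The functors $f_q$ are exact,
$f_{q+1}\Sigma^{1,1}\simeq\Sigma^{1,1}f_q$, and $\colim_n f_{-n}E\simeq E$.

The very effective spectra are generated under colimits and extensions by the
$\Sigma^\infty V_+$. Let $\kq$ and $\kgl$ be the very effective covers of
Hermitian $K$-theory $\KQ$ and algebraic $K$-theory $\KGL$. The next two
propositions are also the starting point of \cite{Kong}.

\begin{prop}[Ananyevskiy--R\"ondigs--{\O}stv{\ae}r]\label{prop:ARO}\mbox{}
\begin{enumerate}
\item We have $\kgl\simeq f_0\KGL$. Hence $f_q\KGL\simeq\Sigma^{2q,q}\kgl$, and
$s_q\KGL\simeq\Sigma^{2q,q}\MZ$.
\item There is a cofiber sequence $\Sigma^{1,1}\kq\xrightarrow{\eta}\kq\to\kgl$,
compatible with the cofiber sequence
$\Sigma^{1,1}\KQ\xrightarrow{\eta}\KQ\to\KGL$.
\item $s_*\kq\simeq
\MZ[\eta,\sqrt\alpha]/(2\eta,\ \eta^2\xrightarrow{\delta}\sqrt\alpha)$.
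\end{enumerate}
\end{prop}

See \cite[Lemma 2.4, Propositions 2.7 and 2.11, Theorem 3.2]{ARO} and the
discussion after the last of these. In (3), the monomial
$\eta^m(\sqrt\alpha)^n$ stands for a wedge summand of $s_{m+2n}\kq$. It is
$\Sigma^{4n,2n}\MZ$ if $m=0$ and $\Sigma^{m+4n,m+2n}\MZ/2$ if $m>0$. The arrow
records a Bockstein component of the product $s_1\wedge s_1\to s_2$.

\begin{prop}[Heller--Ormsby {\cite[Section 4]{HO}}]\label{prop:HO}
The $C_2$-equivariant Betti realization functor $\ReB$ is symmetric monoidal and
preserves colimits. It sends $\Sigma^\infty V_+$, $S^{s,w}$, $\MZ$ and $\MZ/2$
to $\Sigma^\infty V(\mathbb C)_+$, $S^{s,w}$, $\HZ$ and $\HF$.
\end{prop}

In particular, $\ReB E\geq0$ if $E$ is very effective.

\begin{defn}[Kong]
Let $\kokq=\ReB\kq$ and $F_q=\ReB f_q\kq$, so that $F_0=\kokq$. The
$C_2$-effective spectral sequence is the spectral sequence of this tower, with
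$E_1^{s,q,w}=\pi_{s,w}(F_q/F_{q+1})$. The effective completion is
$ec(\kokq)=\holim_q\kokq/F_q$.
\end{defn}

We write $F_\infty=\holim_qF_q$. It is the fiber of $\kokq\to ec(\kokq)$.

\subsection{The effective completion}\label{sub:completion}

\begin{lemma}\label{lem:wood}
There is a cofiber sequence of towers, indexed by $q\geq0$,
\[
\Sigma^{1,1}F_q\xrightarrow{\ \tilde\eta\ }F_{q+1}\longrightarrow W_{q+1},
\]
with the following properties.
\begin{enumerate}
\item $W_q\geq q$, and $UW_q$ is $2q$-connective.
\item The composite of $\tilde\eta$ with $F_{q+1}\to F_q$ is multiplication by
$\eta$.
\item $2\cdot U\tilde\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\ReB f_{q+1}$ to the first sequence in Proposition \ref{prop:ARO}(2).
Then $W_q\simeq\Sigma^{2q,q}\ReB\kgl$, and (1) follows from \eqref{eq:cells}.
Before realization, $\tilde\eta$ is the unique lift of
$\eta\colon\Sigma^{1,1}f_q\kq\to\kq$ to $f_{q+1}\kq$. Uniqueness of lifts gives
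(2). It also shows that $\tilde\eta\omega$ is null, since it lifts
$\eta\omega=0$. This gives (3), because $U\omega=2$.
\end{proof}

\begin{prop}\label{prop:completion}
The map $\kokq\to ec(\kokq)$ is the $\eta$-completion.
\end{prop}

\begin{proof}
By Lemma \ref{lem:wood}(1), $\holim W_q=0$. So $\eta$ is invertible on
$F_\infty$ by Lemma \ref{lem:wood}(2), and the map becomes an equivalence after
$\eta$-completion.

The spectrum $\Sigma^{q,q}(\kq/f_q\kq)$ is $q$-effective, so $\eta^q$ is null on
$\kq/f_q\kq$. It is then null on $\kokq/F_q$. Hence each $\kokq/F_q$ is
$\eta$-complete, and so is their limit $ec(\kokq)$.
\end{proof}

\subsection{Strong convergence}\label{sub:strong}

\begin{lemma}\label{lem:four}
For every $e\in E_1^{s,q,w}$, the class $4e$ is a permanent cycle.
\end{lemma}

\begin{proof}
Let $\partial\colon F_q/F_{q+1}\to\Sigma F_{q+1}$ be the connecting map. We show
that $\partial(4e)=0$. By Propositions \ref{prop:ARO}(3) and \ref{prop:HO}, the
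slice $F_q/F_{q+1}$ is an $\HZ$-module whose underlying homotopy vanishes above
degree $2q$. On an $\HZ$-module we have $2e=\omega e=\tr(\res e)$, so
\[
\partial(4e)=\tr(2\,\partial\res e).
\]
If $s>2q$, then $\res e=0$. If $s\leq2q$, then $\pi_{s-1}UW_{q+1}=0$. In that
case $\partial\res e\in\pi_{s-1}UF_{q+1}$ is in the image of $U\tilde\eta$, and
Lemma \ref{lem:wood}(3) shows that it is killed by $2$.
\end{proof}

\begin{thm}[Kong]\label{thm:main}
The $C_2$-effective spectral sequence of $\kokq$ takes the form
\[
E_1=\pi_{*,*}\Bigl(\HZ[\eta,\sqrt\alpha]/
(2\eta,\ \eta^2\xrightarrow{\delta}\sqrt\alpha)\Bigr)
\Longrightarrow\pi_{*,*}(\kokq)^\wedge_\eta,
\]
and it is strongly convergent in the sense of Boardman.
\end{thm}

\begin{proof}
The $E_1$-page comes from realizing Proposition \ref{prop:ARO}(3). The tower
$\{F_q/F_\infty\}$ has the same spectral sequence as $\{F_q\}$. Its limit is
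zero, and its zeroth term is $(\kokq)^\wedge_\eta$ by Proposition
\ref{prop:completion}. So the spectral sequence converges conditionally to the
stated target.

It lies in the half-plane $q\geq0$, and $d_r$ raises $q$ by $r$. By
\cite[Theorem 7.1]{Boa}, such a conditionally convergent spectral sequence
converges strongly if $\lim^1_rZ_r=0$ in each degree, where $Z_r\subseteq E_1$
consists of the classes that survive to $E_r$. Each $E_1^{s,q,w}$ is finitely
generated, being a finite sum of Bredon cohomology groups of finite complexes.
By Lemma \ref{lem:four}, every $Z_r^{s,q,w}$ contains the finite index subgroup
$4E_1^{s,q,w}$. Hence the decreasing sequence $Z_r^{s,q,w}$ is eventually
constant, and its $\lim^1$ vanishes.
\end{proof}

\begin{cor}\label{cor:two}
The spectral sequence of the $2$-completed tower has first page
$E_1\otimes\Z_2$ and converges strongly to $\pi_{*,*}(\kokq)^\wedge_2$.
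\end{cor}

\begin{proof}
Since $\eta$ is invertible on $F_\infty$, so is $2$. The completed tower
therefore has limit zero. The multiples of $4$ are again permanent cycles, and
they have finite index in each degree.
\end{proof}

\subsection{The realization of $\kq$ as a connective cover}
Here we need one more result. By Bachmann
\cite[Theorem 35 and Section 10]{Bac}, the functor $\Phi\ReB$ is an equivalence
from the $\R$-motivic spectra on which $\rho$ is invertible to classical
spectra. Thus $\pi_{n,0}E\cong\pi_n\Phi\ReB E\cong\pi_{n,0}\ReB E$ for such $E$.

\begin{thm}\label{thm:cover}
The map $\kokq\to\ReB\KQ$ is the equivariant connective cover.
\end{thm}

\begin{proof}
Let $C=\KQ/\kq$ and $D=\ReB C$. Since $\kokq\geq0$, we must show that $D\leq-1$.

The spectrum $C/\eta\simeq\KGL/\kgl$ is a sequential colimit of finite
extensions of the slices $\Sigma^{2q,q}\MZ$ with $q<0$. So $D/\eta\leq-1$ by
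\eqref{eq:cells}, and $\pi_{s,w}(D/\eta)=0$ for $s,c\geq0$. For $n\geq0$, it
follows that
\[
\pi_nUD\cong\pi_nUD[\eta^{-1}]=0,\qquad
\pi_{n,0}D\cong\pi_{n,0}D[\eta^{-1}].
\]
As $2$ is invertible on $D[\eta^{-1}]$, this spectrum is the realization of
$C[\eta^{-1},\frac12]$. On the latter, $\rho$ is invertible because
$\omega\eta=0$. Bachmann's theorem now gives
\[
\pi_{n,0}D\cong\pi_{n,0}C[\eta^{-1},\tfrac12]
=\colim_j\pi_{n+j,j}C[\tfrac12].
\]
This is zero, because $S^{n+j,j}$ is very effective and $C$ is the cofiber of a
very effective cover.
\end{proof}

\begin{rmk}\label{rmk:dictionary}
Karoubi, Schlichting and Weibel \cite[Theorem 2.2]{KSW} identify the
Grothendieck--Witt ring of Real vector bundles on a $C_2$-space with its
equivariant real $K$-theory. This is the source of the equivalence
$\ReB\KQ\simeq\KOC$ in \cite[Section 2.4]{Kong}. Under that equivalence, Theorem
\ref{thm:cover} says that $\kokq\simeq\koC$. The target of Corollary
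\ref{cor:two} is then given by Theorem \ref{thm:ring}.
\end{rmk}

\section{The homotopy of $\KOC$}\label{sec:KO}

Write $K_{s,w}=\pi_{s,w}\KOC$, and write the classical coefficient ring as
\[
KO_*=\Z[\mu,a,b^{\pm1}]/(2\mu,\ \mu^3,\ \mu a,\ a^2-4b),
\qquad |\mu|=1,\quad |a|=4,\quad |b|=8.
\]
We use two classical facts about the commutative ring spectrum $\KOC$.
\begin{itemize}
\item Decomposing bundles into eigenbundles gives $K_{*,0}=KO_*\{1,\sigma\}$,
with $\res\sigma=1$ and $\tr(y)=(1+\sigma)y$. Thus $\omega=1+\sigma$ and
$\rho\eta=\sigma-1$.
\item The Thom class of a Spin representation of dimension $8$ is invertible
\cite[Section 6]{Ati}. The representation $4+4\sigma$ therefore gives a unit in
$K_{8,4}$.
\end{itemize}
Dividing $b$ by this unit and adjusting the sign, we get a unit $t\in K_{0,-4}$
with $\res t=1$. We remain free to replace $t$ by $\sigma t$. Put
\[
\alpha=at^{-1}\in K_{4,4},\qquad \beta=bt^{-2}\in K_{8,8},\qquad
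x=\tr(1)\in K_{0,-2}.
\]

\begin{prop}\label{prop:KO}
There is a unique $z\in K_{4,2}$ with $\res z=a$. Up to powers of the units $t$
and $\beta$, the groups $K_{s,w}$ are the direct sums of the cyclic groups
generated by the following elements.
\[
\begin{array}{c|cccccccc}
 &s=0&1&2&3&4&5&6&7\\ \hline
c=0&1,\ \rho\eta&\eta&\eta^2&\eta^3&\alpha,\ \rho\eta\alpha
 &\rho^3\beta&\rho^2\beta&\rho\beta\\
c=1&\rho\mu&\mu,\ \rho\eta\mu&\eta\mu&0&0&0&0&0\\
c=2&x&\rho\mu^2&\mu^2,\ \rho\eta\mu^2&\eta\mu^2&z&0&0&0\\
c=3&0&0&0&0&0&0&0&0
\end{array}
\]
The generators involving $\mu$ have order $2$, and the others have infinite
order. The ring is commutative. For a suitable choice of $t$, its products are
given by
\begin{gather*}
\omega\rho=\omega\eta=0,\qquad \rho\alpha=\eta^3,\qquad
\eta\alpha=\rho^3\beta,\qquad \alpha^2=4\beta,\\
\rho^2\mu=\eta^2\mu=\alpha\mu=\mu^3=\mu x=\mu z=\rho x=\eta z=0,\\
\eta x=\rho\mu^2,\qquad \rho z=\eta\mu^2,\qquad
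\alpha x=2z,\qquad \alpha z=2\beta x,\\
x^2=2\omega t,\qquad xz=\omega\alpha t,\qquad z^2=2\omega\beta t.
\end{gather*}
\end{prop}

\begin{proof}
Since $t$ is a unit, the groups are determined by the weights $1$, $0$, $-1$ and
$-2$. We apply \eqref{eq:rho}, which is a sequence of $KO_*$-modules.

\emph{Weights $\pm1$.} In weight $0$, restriction is surjective with kernel
$KO_*\{\rho\eta\}$, and the transfer is injective with cokernel $KO_*\{1\}$.
Hence $K_{*,1}$ and $K_{*,-1}$ are the free $KO_*$-modules on $\eta$ and $\rho$.

\emph{Weight $-2$.} The group $K_{-3,-3}=KO_{-4}\cdot t\eta$ is killed by $\mu$,
so $\rho^3\mu=0$. Then $\rho^2\mu$ is a transfer from $KO_{-1}=0$, and it
vanishes too. So the nonzero element $\rho\mu$ of $K_{0,-1}=\Z/2$ is the
transfer of $1$. The sequence \eqref{eq:rho} becomes
\[
0\to(KO_{s+2}/\mu KO_{s+1})\{\rho^2\}\to K_{s,-2}
\xrightarrow{\res}\{y\in KO_s\mid\mu y=0\}\to0.
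\]
Thus $K_{s,-2}=0$ for odd $s$. For $s=0,4,6$ it is infinite cyclic on $x$, $tz$
and $\rho^2b$ respectively, where the second of these defines $z$.

The remaining case $s=2$ amounts to $K_{2,2}$. The transfer into this group is
zero, since $\tr(\mu^2)=\mu\tr(\mu)$ and $K_{1,2}=0$. So $\rho$ maps $K_{2,2}$
isomorphically onto the kernel $2\Z\eta$ of restriction on $K_{1,1}$. As
$\rho\eta^2=-2\eta$, we get $K_{2,2}=\Z\eta^2$.

\emph{Products.} Since $KO_3=0$, the same argument gives $K_{3,3}=\Z\eta^3$.
This group is also generated by $\rho\alpha$, so $\rho\alpha=\pm\eta^3$.
Replacing $t$ by $\sigma t$ changes the sign, and we choose the plus sign. The
relation $a^2=4b$ gives $\alpha^2=4\beta$. Then
\[
4\rho^3\beta=\rho^3\alpha^2=\rho^2\eta^3\alpha=4\eta\alpha
\]
in $K_{5,5}\cong\Z$. This proves the first row of relations and completes the
table. The products in the second row lie in zero groups.

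Next, $\eta x=\tr(\mu)=\rho\mu^2$, by the value of the transfer in weight $-1$.
The class $\eta\mu^2$ restricts to zero, so it is a nonzero multiple of $\rho$,
and it must be $\rho z$. Restriction is injective on $K_{4,2}$ and $K_{8,6}$,
which determines $\alpha x$ and $\alpha z$. The products $x^2$, $xz$ and $z^2$
are killed by $\rho$. They are therefore transfers, that is, integer multiples
of $\omega t$, $\omega\alpha t$ and $\omega\beta t$. Restriction gives the
integers.

Finally, graded commutativity introduces a factor $-1$ when both coweights are
odd and a factor $1-\omega$ when both weights are odd. These factors act
trivially on the groups concerned.
\end{proof}

\section{The homotopy of $\koC$}\label{sec:ko}

Let $k=\koC$ be the connective cover of $\KOC$, and let $T=\KOC/k$. The groups
$KO_{-1}$, $KO_{-2}$ and $KO_{-3}$ vanish, so $T\leq-4$. By \eqref{eq:cells},
\begin{equation}\label{eq:range}
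\pi_{s,w}k\cong K_{s,w}\qquad\text{for } s\geq-3\text{ and }c\geq-3.
\end{equation}
In particular $t$, $\alpha$, $\beta$, $\mu$, $x$ and $z$ lift uniquely to $k$.
The elements $t$, $t\beta$, $\mu$, $x$ and $z$ play the roles of $\tau^4$,
$v_1^4$, $\tau h_1$, $2\tau^2$ and $2v_1^2$ in \cite{Kong}.

\subsection{The cofiber of $t$}

\begin{lemma}\label{lem:t}
The class $\rho$ is invertible on $k/t$, and $\Phi(k/t)\simeq H\Z$. Moreover,
$\pi_{*,*}k[\rho^{-1}]=\Z[\rho^{\pm1},t]$.
\end{lemma}

\begin{proof}
Since $\res t=1$, we have $U(k/t)=0$. So $\rho$ is invertible on $k/t$, and
$\pi_{n,0}(k/t)=\pi_n\Phi(k/t)$.

As the cofiber of $\Sigma^{0,-4}k\to k$, the spectrum $k/t$ is $\geq0$. Since
$t$ is invertible on $\KOC$, it is also the fiber of $\Sigma^{0,-4}T\to T$, and
hence it is $\leq0$ by \eqref{eq:cells}. Thus the cofiber of
$\Phi t\colon\Sigma^4\Phi k\to\Phi k$ has homotopy only in degree $0$.

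Because $k\geq0$, the spectrum $\Phi k$ is connective, with
$\pi_0\Phi k=\pi_{0,0}k/\operatorname{im}(\tr)=\Z$. So the cofiber is $H\Z$, and
its long exact sequence gives $\pi_*\Phi k=\Z[\Phi t]$.
\end{proof}

\subsection{The homotopy ring}
Let $A\subseteq K_{*,*}$ be spanned by the groups with $s\geq0$ and the elements
$\rho^nt^j$ with $n\geq1$ and $j\in\Z$. Let $\varphi(s)$ be the number of
integers $i$ with $0\leq i\leq s$ and $i\equiv0,1,2,4\pmod 8$.

\begin{thm}\label{thm:ring}
The ring $\pi_{*,*}\koC$ is as follows, where $j\geq1$.
\begin{enumerate}
\item If $c\geq-3$, or if $c\equiv1,2\pmod4$, then $\pi_{s,w}\koC$ maps
isomorphically to $A_{s,w}$.
\item The part of coweight $-4j$ maps isomorphically to the free abelian
subgroup of $A$ on the elements $\omega\beta^it^{-j}$ and
$\omega\alpha\beta^it^{-j}$ with $i\geq0$.
\item In coweight $-4j-1$ and stem $s$, the group is cyclic of order
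$2^{\varphi(s)}$ on a class $\theta_{s,j}$. With $\theta_{s,0}=0$, we have
\begin{gather*}
\rho\,\theta_{s,j}=\theta_{s-1,j},\qquad t\,\theta_{s,j}=\theta_{s,j-1},\\
\eta\,\theta_{s,j}=-2\theta_{s+1,j},\qquad
\alpha\,\theta_{s,j}=-8\theta_{s+4,j},\qquad
\beta\,\theta_{s,j}=16\theta_{s+8,j}.
\end{gather*}
Every $\rho$-power torsion class annihilates $\theta_{s,j}$.
\item Products whose coweight is not $3$ modulo $4$ are computed in $A$. The
others are determined by (3) and the relations
\[
\mu\cdot(t^{-j-1}x)=2\theta_{1,j},\qquad
\mu\cdot(t^{-j-1}\mu^2)=4\theta_{3,j},\qquad
\mu\cdot(t^{-j-1}z)=8\theta_{5,j}.
\]
\end{enumerate}
The homotopy ring of $(\koC)^\wedge_2$ is obtained by tensoring with $\Z_2$.
\end{thm}

\begin{proof}
We first invert $t$. The underlying homotopy of $k$ vanishes in negative
degrees, so \eqref{eq:rho} gives $\pi_{s,w}k\cong\pi_{s,w}k[\rho^{-1}]$ for
$s<0$. By Lemma \ref{lem:t}, the negative stems of $k[t^{-1}]$ are therefore
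free on the monomials in $\rho$ and $t^{\pm1}$. These have infinite order in
$K_{*,*}$, since $(\rho\eta)^n=(-2)^{n-1}\rho\eta$. Together with
\eqref{eq:range}, this shows that $\pi_{*,*}k[t^{-1}]=A$.

The cofiber of $k\to k[t^{-1}]$ has trivial underlying spectrum, so it is
unchanged by inverting $\rho$. By Lemma \ref{lem:t}, its homotopy is
\[
Q=\Z[\rho^{\pm1},t^{\pm1}]\big/\Z[\rho^{\pm1},t],
\]
which lies in coweights $-4,-8,\dots$. We obtain an exact sequence of
$\pi_{*,*}k$-modules
\[
A_{s+1,w}\to Q_{s+1,w}\xrightarrow{\ \Delta\ }\pi_{s,w}k\to A_{s,w}\to Q_{s,w},
\]
and (1) follows. The map $A\to Q$ is induced by the ring map
$\lambda\colon A\to\Z[\rho^{\pm1},t^{\pm1}]$ that inverts $\rho$. The first row
of relations in Proposition \ref{prop:KO} forces
\[
\lambda(\eta)=-2\rho^{-1},\qquad\lambda(\alpha)=-8\rho^{-4},\qquad
\lambda(\beta)=16\rho^{-8}.
\]

In coweight $-4j$, the homotopy of $k$ is the kernel of $\lambda$. The row $c=0$
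of the table gives (2).

In coweight $-4j-1$, the group $A_{s,w}$ is zero, so $\pi_{s,w}k$ is the
cokernel of $\lambda$ in stem $s+1$. The image of $\lambda$ has index $1$ in
stems $\leq0$, and index $2,4,8,8,16,16,16,16$ in stems $1,\dots,8$. Each
further eight stems multiply the index by $16$. So the index in stem $s+1$ is
$2^{\varphi(s)}$. Put $\theta_{s,j}=\Delta(\rho^{-s-1}t^{-j})$. Since
$\pi_{*,*}k$ acts on $Q$ through $\lambda$, we get (3).

Outside coweights $3$ modulo $4$, the map $\pi_{*,*}k\to A$ is injective. By
(3), the only products left are those of a class of coweight $1$ with a class of
coweight $2$, modulo $4$. Over the coweight $0$ subring, such classes are
generated by $t^i\mu$ and by $t^{i'}y$ with $y\in\{x,\mu^2,z\}$. Multiplication
by $t$ is bijective in these coweights, so
$(t^i\mu)(t^{i'}y)=\mu\cdot(t^{i+i'}y)$. It remains to prove the three
relations in (4).

Write $y'=t^{-j-1}y$. The class $x'$ is the transfer of $1$, so $\mu x'=\tr(\mu)$
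generates the kernel of $\rho\colon\Z/4\to\Z/2$. Thus $\mu x'=2\theta_{1,j}$.
Multiplication by $\rho$ is injective in stems $3$ and $5$ of this coweight. So
the other two relations follow in turn from
\[
\rho\mu\,(\mu^2)'=\eta\mu\,x'=4\theta_{2,j},\qquad
\rho\mu\,z'=\eta\mu\,(\mu^2)'=8\theta_{4,j}.
\]
The last assertion holds because all the groups are finitely generated.
\end{proof}

\subsection{Periodicity}
The following can be read from Theorem \ref{thm:ring}, before or after
$2$-completion.

\begin{cor}\label{cor:period}
Consider $\pi_{s,w}\koC$, with coweight $c=s-w$.
\begin{enumerate}
\item Multiplication by $\tau^4=t$ is injective for $c=-4$, zero for $c=-5$, and
bijective for all other $c$.
\item For $s\geq0$, multiplication by $\beta$ is bijective unless
$c\in\{-5,-9,\dots\}$. In those coweights it is injective, with cokernel of
order $16$.
\end{enumerate}
\end{cor}

\begin{rmk}
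Multiplication by $v_1^4=t\beta$ is the composite of these two maps. In
\cite[Section 5]{Kong}, the periodicities for $\beta$ and $v_1^4$ are stated
without the restrictions in (2). Some restriction is needed: for example,
$\pi_{-8,-8}\koC$ has rank one and $\pi_{0,0}\koC$ has rank two.
\end{rmk}

\begin{rmk}
The hidden $\rho$ and $\eta$ extensions of \cite[Section 5]{Kong} correspond to
the relations $\rho\alpha=\eta^3$, $\rho z=\eta\mu^2$, $\eta x=\rho\mu^2$ and
$\eta\alpha=\rho^3\beta$. The hidden $\tau^4$ extensions correspond to Corollary
\ref{cor:period}(1). Multiplication by $\omega=2+\rho\eta$ is visible in the
table; for instance, $\omega\mu=\rho\eta\mu$.
\end{rmk}

\section{Chart}\label{sec:chart}

The chart shows $\pi_{s,w}\koC$ by stem and coweight. Congruences are modulo
$4$. An integer $n>0$ stands for $\Z/n$, and a blank entry is zero. For
$s\geq0$, every row but the last has period $8$. In the last row, the order is
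multiplied by $16$ every eight stems.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|ccccccccc}
 &s<0&0&1&2&3&4&5&6&7&8\\ \hline
c\equiv0,\ c\geq0&\Z&\Z^2&\Z&\Z&\Z&\Z^2&\Z&\Z&\Z&\Z^2\\
c\equiv0,\ c<0& &\Z& & & &\Z& & & &\Z\\
c\equiv1& &2&2\oplus2&2& & & & & &2\\
c\equiv2& &\Z&2&2\oplus2&2&\Z& & & &\Z\\
c\equiv3,\ c\geq-1& & & & & & & & & & \\
c\equiv3,\ c\leq-5& &2&4&8&8&16&16&16&16&32
\end{array}
\]

\end{document}
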